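\documentclass[a4paper]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\e}{\eta}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\hc}[1]{{\boxminus}#1}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem*{cond}{Condition (A)}

\title{Full Scaling Limits of Planar Percolation\\ are Equal or Singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

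\begin{document}

\maketitle

\begin{abstract}
Any two scaling limits of independent planar percolation in the Quad-Crossing-Topology are, on every open set, either equal or mutually singular. The only hypothesis is that one-arm probabilities tend to zero. The two models may live on different tilings and need not be ordered, and no four-arm estimate, arm separation or symmetry is assumed. For inhomogeneous nearcritical percolation on the triangular and on the square lattice we also decide which alternative occurs: the limits are equal precisely when the difference of the parameters tends weakly to zero.
\end{abstract}

\begin{small}
\noindent
\textit{AMS Mathematics Subject Classification 2020:} 60K35, 82B43, 60G30, 82B27\\
\textit{Keywords:} percolation, nearcritical, full scaling limit, singular, Kakutani dichotomy
\end{small}

\section{Introduction}

Scaling limits of planar percolation come in large families. One can vary the lattice, the sequence of mesh sizes and the nearcritical parameter, and the parameter may change from tile to tile. Schramm and Smirnov \cite{ss11} realised all these limits as laws on one compact space, by recording which quads are crossed. It is then natural to ask how two such laws can be related. Can one have a non-trivial density with respect to the other, as happens for Brownian motions with different drifts?

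The known results give a negative answer for perturbations of one sign. On the triangular lattice, Nolin and Werner \cite{nw9} proved that limits of nearcritical exploration paths are singular with respect to ${\rm SLE}_6$, and Aumann \cite{a12} treated two different nearcritical parameters. The nearcritical limit on this lattice was constructed by Garban, Pete and Schramm \cite{gps18}, who also discuss its singularity, and recently as a loop ensemble by Yao \cite{y26}. Closest to the present article is Aumann's theorem on full configurations \cite[Theorem~1]{a13}. It says that two nearcritical limits, taken along the same tilings, are singular if their parameters satisfy $\la-\mu\ge\s>0$ throughout an open set. Besides a one-arm bound, it assumes a multi-scale four-arm bound, comparability of four-arm probabilities and arm separation. The proof counts crossings of small squares. The ordering fixes the sign of the bias, and the four-arm bound makes the bias larger than the fluctuations.

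We show that singularity has a more general cause. Under the one-arm bound alone, \emph{any} two scaling limits which differ are singular (Theorem~\ref{thm:dich}). The one-arm bound cannot be dropped. The proof also shows that a scaling limit is determined by its restrictions to arbitrarily small discs (Corollary~\ref{cor:local}). There remains the question of when two limits differ. For site percolation on the triangular lattice and bond percolation on the square lattice, Theorem~\ref{thm:crit} answers it for all bounded parameter fields. It replaces the sufficient condition of \cite{a13} by a necessary and sufficient one. We make no claim about single exploration paths.

As in Kakutani's theorem \cite{k48}, we use the Hellinger distance. If two limits are not singular, then their squared Hellinger distances on disjoint sets have a bounded sum. A crossing event can be decided by inspecting each small cell with small probability, and this forces the crossing probabilities to agree. The inequality for decision trees used here is a Hellinger version of the entropic bound of Dewan and Muirhead \cite{dm21}. The dichotomy is in the spirit of Tsirelson's theory \cite{t04}, in which a black noise carries no non-trivial multiplicative functional. However, the gluing theorem that makes percolation a noise was proved in \cite{ss11} under a four-arm assumption. Our main task is to glue cells without it, by a rule that is the same for both laws. We borrow from \cite{ss11} the ideas of exploring interfaces from the cut and of extending lowest crossings. The words flower and petal are taken from \cite{dcm22}. Theorem~\ref{thm:crit} uses in addition Kesten's nearcritical estimates \cite{k87,n8} and a variant of the ratio limit theorems of \cite{gps13}.

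Section~\ref{sec:results} contains the definitions and all statements, and Section~\ref{sec:proofs} the proofs.

\section{Results} \label{sec:results}

A \emph{tiling} is a locally finite cover of $\C$ by closed Jordan polygons with disjoint interiors, such that no point lies in more than three tiles. In a \emph{percolation model}, the tiles of a tiling are coloured blue or yellow independently, with probabilities that may depend on the tile. Deterministic tiles are allowed, so planar site and bond models are included.

A \emph{quad} is an embedding $Q:[0,1]^2\to\C$. We identify it with its image, which has a left, right, top and bottom side. A \emph{crossing} is a compact connected subset that meets the left and the right side. A colouring is encoded by the set of quads having a blue crossing. This is a point of the compact metrisable space $\HH$ of \cite[Section~1.3]{ss11}. Let $\hc{Q}$ be the event that $Q$ is crossed. For open $D\subset\C$, let $\B_D$ be the $\s$-algebra generated by the events $\hc{Q}$ with $Q\subset D$.

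We need three topological facts from \cite{ss11}. The set $\hc{Q}$ is closed. If every crossing of every quad near $Q'$ contains a crossing of every quad near $Q$, then $\hc{Q'}$ lies in the interior of $\hc{Q}$. Finally, any uniformly dense family of quads in $D$ generates $\B_D$. An \emph{$r$-quad} is a quad which is a union of squares of the grid $r\Z^2$ and has its four corners in $r\Z^2$. The $r$-quads with $r\in\{2^{-j}:j\ge0\}$ form a dense family.

Let $P_n$ be the laws of a sequence of percolation models. Write $B(z,r)$ for a disc, and $A_1(z,r,R)$ for the event that a path of one colour crosses the annulus with centre $z$ and radii $r<R$.

\begin{cond}
For every $z\in\C$ and $R>0$,
$$ \lim_{r\to0}\ \limsup_{n\to\infty}\ P_n[A_1(z,r,R)] = 0\,. $$
\end{cond}

A weak limit on $\HH$ of a sequence satisfying (A) is called an \emph{admissible limit}. Our main result is the following.

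\begin{thm} \label{thm:dich}
Let $P$ and $P'$ be admissible limits, possibly obtained from different tilings, and let $D\subset\C$ be open. Then the restrictions of $P$ and $P'$ to $\B_D$ are either equal or mutually singular.
\end{thm}

This contains \cite[Theorem~1]{a13}. Indeed, Condition~5 of that article implies (A), and its Lemma~3 shows that the two limits differ. The proof of that lemma gives a positive difference before it uses the multi-scale four-arm bound (Condition~1 there), so this bound is superfluous.

Without (A) the theorem is false. On the hexagonal tiling, colour one horizontal row through the origin blue and everything else yellow, except that the tile at the origin is blue with probability $p$. The limits for $p=1/3$ and $p=2/3$ are different, and equivalent.

\begin{corol} \label{cor:local}
Let $P,P'$ be admissible limits, and let $D_*$ be the union of all open sets $U$ such that $P=P'$ on $\B_U$. Then $P=P'$ on $\B_{D_*}$. For every $z\notin D_*$, the two laws are singular on $\B_z:=\bigcap_m\B_{B(z,1/m)}$.
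\end{corol}

Now consider the periodic tilings which represent site percolation on the triangular lattice or bond percolation on the square lattice, with mesh $\e$. Let $\al(r,R)$ be the critical probability of four arms of alternating colour across an annulus with radii $r$ and $R$. Fix $R_0,N_0>0$ and put $\al_\e:=\al(\e,R_0)$. As in \cite{a13}, let $\Pi_\e$ be the set of laws $P^\io_\e$ under which a random tile $t$ is blue with probability
$$ \tfrac12+\io(t)\,\e^2/\al_\e\,,\qquad \io(t)\in[-N_0,N_0]\,. $$
This lies in $(0,1)$ for small $\e$. Let $z_t$ be the centre of $t$. Sums over $t$ run over random tiles.

\begin{thm} \label{thm:crit}
On either of these two lattices, let $\e_n\to0$ and let $P^{\mu_n}_{\e_n},P^{\la_n}_{\e_n}\in\Pi_{\e_n}$ converge weakly to $P^\mu$ and $P^\la$. Let $D\subset\C$ be open. If
\begin{equation} \label{eq:weak}
 \e_n^2\sum_t\big(\la_n(t)-\mu_n(t)\big)\,\varphi(z_t)\longrightarrow0\qquad\text{for all }\varphi\in C_c(D)\,,
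\end{equation}
then $P^\mu=P^\la$ on $\B_D$. Otherwise $P^\mu$ and $P^\la$ are singular on $\B_D$.
\end{thm}

For example, if $\la_n$ and $\mu_n$ are local averages of bounded measurable functions, then the limits are singular exactly when these functions differ on a subset of $D$ of positive area. That set may be nowhere dense, and the difference may change sign. On the other hand, the parameter $+1$ on horizontal and $-1$ on vertical bonds gives the same limit as critical percolation along the same meshes.

\medskip
Four lemmas lead to Theorem~\ref{thm:dich}. They concern a fixed bounded region, on which (A) holds uniformly in $z$ by compactness. Hence the largest diameter $\e_n$ of a tile meeting the region tends to zero. Moreover, there is a function $\D$ with $\D(r,R)\to0$ as $r\to0$ such that, for fixed $r,R$, all large $n$ and all $z$ in the region,
\begin{equation} \label{eq:arm}
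 P_n[\text{a path of one colour with diameter at least $R$ meets }B(z,r)]\le\D(r,R)\,.
\end{equation}
We choose $\D$ so that this even holds with $2r$ and $R/2$ on the left. Then \eqref{eq:arm} survives if the tilings are moved by homeomorphisms tending to the identity. For two sequences we use a common $\D$.

The first two lemmas are versions of \cite[Lemmas A.1 and 5.1]{ss11}. We prove them because we need them under (A) alone.

\begin{lem} \label{lem:ext}
Fix $\rho,\tau,\ka,\de>0$. The following holds for all large $n$. Let $G\subset F$ be polygonal quads, where $F$ is a union of tiles. Suppose that:
\begin{enumerate}
\item[(i)] Every crossing of $G$ has diameter at least $\rho$.
\item[(ii)] Each point $y$ of the left (right) side of $G$ at distance at least $\tau$ from the corners of $F$ is joined to the left (right) side of $F$ by a possibly trivial arc $\s_y\subset F$. This arc has diameter at most $2\de$ and avoids $G$ except at its ends. Arcs for opposite sides are disjoint.
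\item[(iii)] Every curve in $F$ from such an arc to the top or bottom of $F$ has diameter at least $\ka$.
\end{enumerate}
Then, for either colour, the probability that the tiles of $F$ of this colour cross $G$ but not $F$ is at most $4\D(\tau,\rho)+2\D(3\de,\ka/2)$.
\end{lem}

\begin{lem} \label{lem:stab}
Let $Q$ be a polygonal quad, parametrised by a piecewise linear homeomorphism of the plane, and put $Q^u:=Q([-u,1+u]\times[u,1-u])$. Then
$$ \lim_{u\downarrow0}\ \limsup_{n\to\infty}\ P_n[\hc{Q^{-u}}\setminus\hc{Q^u}]=0\,, $$
at a rate depending only on $Q$ and $\D$. If $P_n\to P$, then $P[\del\hc{Q}]=0$, and the $\s$-algebras of disjoint open sets are independent under $P$.
\end{lem}

For two laws put $h(\nu,\nu'):=1-\int\sqrt{d\nu\,d\nu'}$. This is $0$ exactly for equal laws and $1$ exactly for singular laws, and it does not increase under measurable maps. The third lemma is abstract.

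\begin{lem} \label{lem:tree}
Let $X_1,\dots,X_m$ take finitely many values and be independent under each of two measures. Let $h_j$ be the value of $h$ for the two laws of $X_j$. Suppose that a decision tree reads $X_j$ with probability at most $w_j$ under both measures. Then the two laws $\nu,\nu'$ of its output satisfy $h(\nu,\nu')\le\sum_jw_jh_j$.
\end{lem}

The fourth is the main estimate. Given $P$ and $P'$, let $h(U)$ be the value of $h$ for their restrictions to $\B_U$. For a segment $e$, let $h(e)$ be the infimum of $h(U)$ over open $U\supset e$.

\begin{lem} \label{lem:main}
Let $P,P'$ be admissible limits. Let $Q_1,\dots,Q_k$ be $r$-quads, let $Z$ be the union of their left sides, and let $\nu,\nu'$ be the joint laws of their crossing indicators under $P,P'$. Then for every $d>0$,
$$ h(\nu,\nu')\ \le\ \sum_e h(e)\ +\sum_{S:\,\dist(S,Z)<d}h(S^\circ)\ +\ \D(r,d)\sum_S h(S^\circ)\,. $$
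Here $S$ runs over the squares of $r\Z^2$ contained in $\bigcup_iQ_i$, and $e$ over their edges.
\end{lem}

For Theorem~\ref{thm:crit} we use the following known estimates \cite{k87,n8}; see also Lemma~5 and the proof of Lemma~6 in \cite{a13}. They hold on both lattices, uniformly over $\Pi_\e$, over locations, and over scales between $\e$ and $R_0$.
\begin{enumerate}
\item[(K1)] (RSW.) Rectangles of bounded aspect ratio are crossed in each colour with probability bounded below. In particular, $A_1(z,r,R)$ has probability at most $C(r/R)^c$.
\item[(K2)] Four alternating arms between radii $r$ and $R$ have probability comparable to $\al(r,R)$. Moreover, $\al(r,r')\al(r',R)\asymp\al(r,R)$, and $\al(r,R)\ge c(r/R)^{2-\beta}$ for some $\beta>0$.
\item[(K3)] In a rectangle of diameter $R$, a random tile at distance at least $aR$ from the boundary is pivotal for the crossing with probability at least $c(a)\al(\e,R)$.
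\end{enumerate}
From them we derive two statements on pivotal tiles. For critical percolation on the triangular lattice, estimates like the first are obtained by coupling in \cite{gps13}.

\begin{lem} \label{lem:piv}
Let $E=\bigcap_{i\le k}\hc{Q_i}$ with polygonal quads $Q_i$, and let $K$ be a compact set disjoint from their boundaries. For $P_\e\in\Pi_\e$ and random tiles $t$ meeting $K$, put $\pi(t):=P_\e[t\text{ is pivotal for }E]/\al_\e$. Then $\pi$ is uniformly bounded, and
$$ \lim_{\zeta\to0}\ \limsup_{\e\to0}\ \sup_{P_\e\in\Pi_\e}\ \sup_{|z_t-z_{t'}|\le\zeta}|\pi(t)-\pi(t')|=0\,. $$
\end{lem}

\begin{lem} \label{lem:bdry}
Let $z\in\C$, $r\le R_0/4$ and $Q_u:=z+[-r-u,r+u]\times[-r+u,r-u]$. For small $\ka>0$, $\e<\ka r$ and $P_\e\in\Pi_\e$,
$$ \int_0^{r/2}\e^2\sum_{t:\,\dist(z_t,\del Q_u)\le\ka r}P_\e[t\text{ is pivotal for }\hc{Q_u}]\,du\ \le\ C\ka^\beta r^3\al(\e,r)\,, $$
where $C$ depends only on $N_0$ and $R_0$.
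\end{lem}

\section{Proofs} \label{sec:proofs}

Paths and clusters consist of adjacent tiles of one colour. We use two devices repeatedly.

\emph{Fresh paths.} Suppose an exploration has revealed some tiles and determined a point $z$. Then \eqref{eq:arm} bounds the conditional probability of such a path made of unrevealed tiles. To see this, resample the revealed tiles.

\emph{Straightening.} Let $\Gamma$ be a Jordan polygon, or the graph in the proof of Lemma~\ref{lem:main}, which consists of disjoint squares joined by disjoint segments. Follow each polygon, detouring along the boundaries of the tiles that it meets, and erase the small loops created. Do the same with each segment, slightly prolonged, and keep the part between the last visit to one polygon and the next visit to the other. This gives embeddings of $\Gamma$ into the tile boundaries which tend uniformly to the identity. By Rad\'o's theorem \cite[Theorem~2.11]{p92} they extend, face by face, to homeomorphisms of the plane tending to the identity, and these can be taken piecewise linear \cite[Chapter~6]{m77}. After applying their inverses to the tilings, $\Gamma$ runs along tile boundaries.

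\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Take the colour to be blue, and let $\gamma$ be the lowest blue crossing of $G$. It is found by revealing only blue tiles along $\gamma$ and tiles that meet the part $G_-$ of $G$ below $\gamma$. By (i), the probability that $\gamma$ exists and comes within $\tau$ of a corner of $F$ is at most $4\D(\tau,\rho)$.

Otherwise let $y,y'$ be the ends of $\gamma$. The arc $\tilde\gamma=\s_y\cup\gamma\cup\s_{y'}$ crosses $F$, and $G_-$ lies on one side of it. If $F$ has no blue crossing, then a curve in $F$ avoiding the blue tiles joins the top to the bottom. It must meet $\s_y\cup\s_{y'}$. Follow it, starting on the side of $\tilde\gamma$ opposite to $G_-$, until it first enters a tile that meets $\s_y\cup\s_{y'}$. The yellow tiles visited earlier do not cross $\tilde\gamma$, so they are unrevealed. By (iii) they form a path of diameter at least $\ka/2$, and this path meets $B(y,3\de)$ or $B(y',3\de)$. The conditional probability of this is at most $2\D(3\de,\ka/2)$.
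\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Put $F=Q([-u,1+u]^2)$ and straighten $\del F$. Lemma~\ref{lem:ext} applies to $G=Q^{-u}$, with images of horizontal segments as the arcs. Here $\rho$ depends only on $Q$, the number $\tau$ is small but arbitrary, $\ka$ is of order $\tau$ and $\de$ is of order $u$. In the same way it applies to yellow crossings of $Q^u$ from top to bottom. The two colours cannot cross $F$ in both directions while avoiding its corners. Hence $\hc{Q^{-u}}\setminus\hc{Q^u}$ has probability at most $C\D(\tau,\rho)+C\D(Cu,\tau/C)$ for large $n$. For the original tilings this bounds the probability of $\hc{Q^{-u/2}}\setminus\hc{Q^{u/2}}$. Let $u\to0$ and then $\tau\to0$.

The set $\del\hc{Q}$ lies in the interior of $\hc{Q^{-u}}\setminus\hc{Q^u}$, so it is $P$-null. Thus joint laws of crossings of polygonal quads converge. For quads in disjoint open sets these crossings are independent when $n$ is large, which gives the last assertion.
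\end{proof}

Lemma~\ref{lem:stab} makes the crossing of a fixed polygonal quad \emph{robust}. With probability tending to one, its status is unchanged by straightening, by allowing only crossings through the interior of the quad, or by accepting paths which miss a side by $O(\e_n)$. The same holds for the complementary yellow crossing.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We may assume that no variable is read twice. For a node $v$, let $g(v)$ be the geometric mean of the two probabilities of reaching $v$. If $v$ reads $X_j$, then the values of $g$ at its children add up to $(1-h_j)g(v)$. Telescoping and the Cauchy--Schwarz inequality give
$$ 1-\sum_{v\text{ leaf}}g(v)=\sum_jh_j\sum_{v\text{ reads }X_j}g(v)\le\sum_jh_jw_j\,. $$
The left side is $h$ for the two laws of the leaf, and the output is a function of the leaf.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $\ep>0$. We choose $s,\rho_0,\rho,\ka,\de$ in this order, each small in terms of the previous ones, with $r/s$ and $s/\de$ integers. Then we let $n\to\infty$. Along the way we discard events whose total probability is less than $\ep$, for both sequences of models. We use robustness for the $Q_i$ and for the finitely many $\de$-quads in the region.

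\smallskip
\emph{Step 1: holes, strips and cores.}
Call the squares of $r\Z^2$ \emph{cells}. Around each grid vertex place a square \emph{hole} of side $4s$. For an edge $e$, let $O$ be its part between the two holes. On each side of $O$ place a \emph{strip}, a rectangle of width $s$ with $O$ as a long side. The other long side of a strip $T$ is denoted by $L$. The short sides lie on holes. Let $N_e$ be the union of the two strips at $e$. The rectangles $N_e$ are pairwise disjoint. The closure $M$ of what remains of a cell is its \emph{core}. It is a rectilinear $12$-gon.

We draw this pattern on a large block of cells and straighten it, so that holes, strips and cores are unions of tiles. We discard the event that a blue path of diameter at least $r$ meets a hole. This costs at most $\D(3s,r)$ per hole. From now on we may regard the holes as yellow.

\smallskip
\emph{Step 2: flowers.}
Let $\om$ be the colouring. In each strip $T$ reveal the tiles that touch $O$. Then, as long as possible, reveal a tile of $T$ which touches a revealed blue tile and also a revealed yellow tile or a hole. Let $K$ be the union of the holes and the revealed tiles. The \emph{flower} $F$ of a cell is the closure of the component of $\C\setminus K$ that contains the interior of the core. Since $K$ is connected and the tiling is trivalent, $F$ is a Jordan polygon. Its tiles are unrevealed.

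Give each edge of $\del F$ the colour of the adjacent part of $K$. The maximal arcs of one colour are the \emph{petals}, and the points where the colour changes are the \emph{tips}. The tile of $F$ at a tip touches both colours but was not revealed, so it lies in the core. Thus every tip lies on one of the sides $L$. In particular, the tips divide $\del M$ into arcs which correspond to the petals. A component of $F\setminus M$ is called a \emph{bay}. It is bounded by a part of one petal and a part of the corresponding arc of $\del M$. We say that these bays and this arc belong to the petal.

A path in $T$ is \emph{anchored} if it is blue and starts on $O$, or if it is yellow and starts on $\del T\setminus L$. By induction, every revealed tile is the end of an anchored path of revealed tiles. So every tip lies on a blue path of diameter at least $s$. At a cost of $2\D(\rho_0,s)$ per strip, we may assume that all tips are at distance at least $\rho_0$ from the ends of $L$. Then:
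\begin{enumerate}
\item[(a)] Every tip is reached by anchored paths of both colours.
\item[(b)] If an anchored path reaches a bay or a point of $L$, then this bay or point belongs to a petal of the same colour, and the path touches that petal.
\item[(c)] Of the two clusters of $T$ that meet at a tip, one has the tip as its last point on $L$, and the other has it as its first point on $L$.
\end{enumerate}
For (b), consider the last time the path is outside $F$, counting a hole as a yellow starting tile. Afterwards the path stays in one bay. Statement (c) holds because each of the two paths in (a) separates $T$ and blocks the other colour. By (c), different blue petals lie in different clusters of $T$.

\smallskip
\emph{Step 3: the tips are separated.}
Suppose that two consecutive tips on $L$ are at distance less than $\rho$. Consider the colour opposite to that of the petal between them. By (c), there are two different clusters of $T$ of this colour, of diameter at least $\rho_0$, such that each comes within $\rho$ of the first or last point on $L$ of the other.

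To bound the probability of this, reveal the clusters of $T$ of the given colour one after another. Suppose a cluster of diameter at least $\rho_0$ touching $L$ has just been completed. Later clusters consist of unrevealed tiles. So the conditional probability that a later one of that size comes within $\rho$ of its first or last point on $L$ is at most $2\D(\rho,\rho_0)$. The expected number of clusters of that size is bounded in $n$. Indeed, cover $T$ by finitely many discs of a radius $a$ with $\D(a,\rho_0)\le1/2$. By the BK inequality, $j$ such clusters meet a given disc with probability at most $2^{-j}$. For small $\rho$ we may therefore assume that all tips are at least $\rho$ apart. Their number is then bounded in terms of $\rho$.

\smallskip
\emph{Step 4: the petal graph.}
Let $\tilde\om$ be an independent copy of $\om$. Let $\hat\om$ agree with $\tilde\om$ in the flowers and with $\om$ elsewhere. Since the flowers are unrevealed, $\hat\om$ has the law of $\om$, and it has the same flowers.

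Two blue petals of one flower have an \emph{inner link} if a blue path of $\hat\om$ joins them in the flower. Two blue petals in $N_e$ have a \emph{link across $e$} if a blue path joins them in $N_e$. An excursion of such a path into a bay can be replaced by tiles along the petal. Hence the links across edges are the same for $\om$ and $\hat\om$.

For each $i$, form the graph of the blue petals in $Q_i$, with the inner links and the links across interior edges of $Q_i$. Then $\hat\om$ crosses $Q_i$ if and only if this graph connects a petal in a strip along the left side to a petal in a strip along the right side. Sufficiency follows from (a). For necessity, cut a crossing into pieces inside and outside the flowers. A piece inside a flower gives an inner link or returns to the same petal. A piece outside stays in a single $N_e$. If $e$ is an interior edge, it gives a link across $e$ or returns to the same petal. If $e\subset\del Q_i$, it stays in one strip, so by (c) it cannot join different petals. The first and last pieces provide the two end petals.

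\smallskip
\emph{Step 5: what quads near an edge determine.}
Let $X_e$ list the crossing indicators in $\om$ of all $\de$-quads in $N_e$. We read three things from $X_e$, by rules which do not refer to the tiling or to the law.

\emph{Tips.} By (a) and (b), an edge of the $\de$-grid on $L$, away from the ends of $L$, contains a tip if and only if anchored paths of both colours reach it. These are crossing events of $T$ with suitable corners. So $X_e$ locates each tip up to a $\de$-edge. The colours of the petals alternate, starting with yellow at the holes.

\emph{Links across $e$.} Given two blue petals in $N_e$, let $J,J'$ be the $\de$-edges containing their first tips on $L$. The petals are linked if and only if a blue path joins $J$ and $J'$ in $N_e$, which is again a crossing event. Only sufficiency needs an argument. Such a path must meet $O$. This is clear if $J$ and $J'$ are on opposite sides of $N_e$. Otherwise there is a tip between them, and its anchored yellow path separates them in the strip. Now (b) shows that the blue path touches both petals.

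\emph{An approximation of the flower.} A \emph{bump} is a Jordan polygon in $T$, made of $\de$-squares, which meets $\del T$ exactly in a segment in the interior of $L$. It is \emph{free} if it is disjoint from $K$. A free bump lies in the closure of one bay, so by (b) it is reached by anchored paths of at most one colour. A bump which is not free meets a revealed tile away from $O$ and from the holes. That tile touches revealed tiles of both colours, so anchored paths of both colours come within $\e_n$ of the bump. Reaching a bump by an anchored path of a given colour is a crossing event of the $\de$-quad obtained by removing the bump from $T$. By robustness, $X_e$ tells which bumps are free.

Let $G\subset F$ consist of the core and of all $\de$-squares in the four strips of the cell that are joined to $L$ by a chain of edge-adjacent $\de$-squares disjoint from $K$. The set $K\cap T$ is connected and contains $\del T\setminus L$. Hence no loop in the added squares, and no arc in them from $L$ to $L$, encloses a point of $K$. It follows that the components of the union of the added squares are simply connected, have no pinch points, and meet $L$ in segments. They are disjoint free bumps. Thus $G$ is a Jordan polygon in the interior of the cell, and it is the union of the core and all free bumps. In particular, $G$ is determined by the variables $X_e$.

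\smallskip
\emph{Step 6: what quads in a cell determine.}
Let $X_S$ list the crossing indicators in $\tilde\om$ of all $\de$-quads in $S^\circ$. Condition on $\om$ and take two blue petals of the flower $F$ of $S$. Regard $F$ as a quad with these petals as left and right side. The $\de$-edges containing its four corners lie on $\del G$. Their first endpoints make $G$ a $\de$-quad. We check the hypotheses of Lemma~\ref{lem:ext} with $\rho/2$ in place of $\rho$ and with $\tau=3\ka$.

The four tips divide $\del M$ into four arcs. A curve in $F$ can leave a bay only through the corresponding arc. Opposite arcs are at distance at least $\rho$, which gives (i).

A point $y\in\del G$ lies on a hole, or on a $\de$-square of a strip which is not in $G$ and meets $K$. If $y\in K$, let $\s_y$ be trivial. Otherwise let $\s_y$ run through the interior of that square until it first meets $K$. It stays in the closure of one bay. This gives (ii).

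A curve from $\s_y$ to the top or bottom of $F$ meets two different ones of the four arcs of $\del M$. If its diameter were less than $\ka$, it would pass within $\ka$ of one of the four tips. Then $y$ would be within $2\ka+2\de<\tau$ of that tip. This gives (iii).

The same verification applies to yellow crossings from top to bottom. So the two petals have an inner link if and only if $\tilde\om$ crosses $G$, apart from the failure of robustness and an event of probability at most
$$ 8\D(3\ka,\rho/2)+4\D(3\de,\ka/2)\,. $$
The number of pairs of petals is bounded in terms of $\rho$. Choosing $\ka$ and then $\de$ small, we may assume that all inner links in $S$ are determined in this way by $X_S$ and the variables $X_e$.

\smallskip
\emph{Step 7: the decision tree.}
The tree first reads all $X_e$ and decodes them as in Step~5. For each $i$ it then searches the graph of Step~4, starting from the petals along the left side of $Q_i$. It reads $X_S$ when it first reaches a petal of $S$. It outputs the resulting crossing indicators, or zeros if the data cannot be decoded. This is the same tree for both sequences and for all $n$.

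Outside the discarded events, the output is the vector of crossing indicators of $\hat\om$, and $X_S$ is read only if a blue path of $\hat\om$ joins $Z$ to $S$. If $\dist(S,Z)\ge d$, then $X_S$ is therefore read with probability at most $\D(r,d)+\ep$.

Let $n\to\infty$. By Lemma~\ref{lem:stab}, the variables $X_e$ and $X_S$ converge jointly to independent variables, each having its law under $P$, respectively $P'$. The output laws are then within $\ep$ of $\nu$ and $\nu'$ in total variation. For the two laws of $X_S$, the value of $h$ is at most $h(S^\circ)$. For those of $X_e$ it is at most $h(e)+\ep$, provided $s$ is small. Apply Lemma~\ref{lem:tree} and let $\ep\to0$. The number of cells is fixed, and $h$ is continuous on laws on $\{0,1\}^k$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that the restrictions are not singular. Put $I(U):=-\log(1-h(U))$. Then $h(U)\le I(U)$ and $I(D)<\infty$. The quantity $1-h$ is multiplicative for product measures. By the independence in Lemma~\ref{lem:stab},
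\begin{equation} \label{eq:super}
 \sum_jI(U_j)\le I(U)\qquad\text{for disjoint open sets }U_j\subset U\,.
\end{equation}
For a line $\ell$, let $\ell^d$ be its open $d$-neighbourhood and put $I(\ell):=\lim_{d\to0}I(D\cap\ell^d)$. By \eqref{eq:super}, these numbers add up to at most $I(D)$ over any finite family of parallel lines. So $I(\ell)=0$ for all but countably many horizontal and vertical lines. We choose the origin such that $I(\ell)=0$ for all lines of all dyadic grids.

Let $Q_1,\dots,Q_k\subset D$ be quads of a dyadic grid, and let $\ell_1,\dots,\ell_m$ be grid lines covering their left sides. Apply Lemma~\ref{lem:main} with a finer dyadic mesh $r<d/2$. All $h(e)$ vanish, and \eqref{eq:super} gives
$$ h(\nu,\nu')\le\sum_{j=1}^mI(D\cap\ell_j^{2d})+\D(r,d)\,I(D)\,. $$
Letting $r\to0$ and then $d\to0$, we get $\nu=\nu'$. These quads generate $\B_D$, so $P=P'$ on $\B_D$.
\end{proof}

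\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take finitely many dyadic quads in $D_*$. By compactness, for small $r$ each of their closed cells lies in an open set on which $P$ and $P'$ agree. The right side in Lemma~\ref{lem:main} then vanishes. This proves the first claim.

For the second we argue as in \cite[Corollary~2]{a13}. If $z\notin D_*$, then Theorem~\ref{thm:dich} gives $E_m\in\B_{B(z,1/m)}$ with $P[E_m]=0$ and $P'[E_m]=1$. The event $\liminf_mE_m$ belongs to $\B_z$ and separates the two laws.
\end{proof}

From here on we work on the two lattices of Theorem~\ref{thm:crit}.

\begin{proof}[Proof of Lemma~\ref{lem:piv}]
A pivotal tile meeting $K$ has four alternating arms to a distance $d_0>0$ that depends only on $K$ and the quads. So $\pi$ is bounded by (K2). Put $z=z_t$, fix $\ep<d_0/10$, and let $\zeta$ be much smaller than $\ep$.

\smallskip
\emph{Step 1: the measure may be taken critical in $B(z,\ep)$.}
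This is Kesten's argument. Move the parameters in this disc linearly to zero. Suppose that a tile at distance $\ell$ from $t$ is pivotal for the event that $t$ is pivotal. Then there are four arms around each of the two tiles up to distance $\ell/3$, and four arms from distance $2\ell$ to $d_0$. By (K2), this has probability at most $C\al(\e,\ell)\al_\e$. We sum over dyadic $\ell\le2\ep$. By Russo's formula, $\pi(t)$ changes by at most
$$ C\sum_\ell\frac{\ell^2\al(\e,\ell)}{\al_\e}\le C\sum_\ell\frac{\ell^2}{\al(\ell,R_0)}\le C\ep^\beta\,, $$
and the same holds for $\pi(t')$. Since $\ep$ is arbitrary, it suffices to treat fixed $\ep$ and measures that are critical in $B(z,\ep)$.

\smallskip
\emph{Step 2: a reference event.}
Let $E_0$ be the crossing of a square of side $\ep/2$. Its centre is uniform among the lattice sites in $B(z,\ep/10)$, and the direction is horizontal or vertical with equal probability. Define $\pi_0$ like $\pi$, averaged over this choice. By (K2) and (K3), $\pi_0(t)$ and $\pi_0(t')$ are bounded above and below by constants depending on $\ep$. A lattice translation, combined with a quarter turn on the square lattice if necessary, maps $t$ to $t'$. It changes the law of the square by $O(\zeta/\ep)$ in total variation. Hence $\pi_0(t)/\pi_0(t')=1+O(\zeta/\ep)$. It remains to show that
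\begin{equation} \label{eq:swap}
 \pi(t)\pi_0(t')-\pi_0(t)\pi(t')\longrightarrow0\,.
\end{equation}
We do so uniformly for each fixed choice of $E_0$.

\smallskip
\emph{Step 3: cuts.}
Consider the annuli around $z$ with radii $R=16^j\zeta$ and $8R$, for $j=1,\dots,m$, which fit into $B(z,\ep/20)$. Here $m\to\infty$ as $\zeta\to0$. In each of them reveal the tiles that meet the two boundary circles. Continue with the rule of Step~2 of the proof of Lemma~\ref{lem:main}, within the collars with radii $R,2R$ and $4R,8R$. This leaves an unrevealed annular flower $F_j$, whose inner and outer boundaries consist of petals.

Call a boundary \emph{good} if it has at least four tips and these are at least $\theta R$ apart. Call $j$ good if both boundaries are. By the argument of Step~3 of that proof, with the scale-invariant bound (K1), the probability that a boundary has at least four tips and is not good is at most some $q(\theta)$, where $q(\theta)\to0$ as $\theta\to0$.

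The interfaces in $F_j$ match the tips in pairs. A \emph{pattern} on one boundary is a choice of four tips, together with a non-crossing perfect matching of the tips in each of the four gaps. A pair consisting of an inner and an outer pattern is \emph{realised} if the four chosen inner tips are matched with the four chosen outer tips, and all others as prescribed.

If $j$ is good, then every pair is realised with conditional probability at least some $c=c(\theta)>0$. Indeed, it suffices to join the appropriate petals by blue and yellow paths in disjoint corridors between the collars, whose relative width depends only on $\theta$. A path is attached to a petal by an arc of a circuit around one of its tips, at distance about $\theta R/4$. This arc uses only the bays of the petal and the adjacent corridor. So (K1) and the FKG inequality give the bound.

Using an independent coin, we accept a realised pair with probability $c$ divided by its conditional probability. If this happens, we call $j$ a \emph{cut}. Thus, for good $j$, every pair of patterns occurs at a cut with conditional probability exactly $c$.

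At a cut, exactly two blue clusters cross $F_j$. The tile $t$ is then pivotal for $E$ if and only if two conditions hold. First, its colour decides whether these clusters are joined on the inner side. This depends only on the inner pattern and the tiles enclosed by $F_j$. Second, joining them decides $E$. This depends only on the outer pattern and the tiles beyond $F_j$. The inner boundary with the tiles it encloses is independent of the outer boundary with the tiles beyond it.

Take two independent colourings $\om,\om'$, with their coins, and write $\PP$ for the joint law. Consider the event that $t$ is pivotal for $E$ in $\om$, that $t'$ is pivotal for $E_0$ in $\om'$, and that $j$ is the smallest common cut. By the above, its probability has the form
$$ c^2\,U_j\,W_j(E)\,W_j(E_0)\,. $$
Here $W_j(E)$ is the expected number of patterns on a good outer boundary that satisfy the second condition. The factor $U_j$ collects the inner conditions of both copies and the absence of an earlier common cut, and it depends on neither event. The expression is symmetric in $E$ and $E_0$, so these terms cancel in \eqref{eq:swap}.

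\smallskip
\emph{Step 4: a common cut exists.}
Let $\A$ be the event that $t$ in $\om$ and $t'$ in $\om'$ have four alternating arms to $\del B(z,\ep/10)$. Since $\PP[\A]\le C(\ep)\al_\e^2$, it suffices to show that, given $\A$, there is a common cut with probability tending to one.

On $\A$, all boundaries have at least four tips. By independence and (K2), given $\A$, a fixed $j$ is good in both copies with probability at least $1-Cq(\theta)$. By Markov's inequality, at least $m/2$ indices are good in both copies, outside an event of conditional probability $2Cq(\theta)$.

Let $j$ be good in both copies. Condition on all tiles outside the two flowers $F_j$ and on the coins of the other annuli, and suppose that $\A$ is still possible. On each boundary, four arms then arrive at four petals of alternating colour. Between consecutive ones of these petals there is an odd number of tips. Choose the first of them, and match the others in neighbouring pairs. If these patterns are realised, then the arms are joined up and $\A$ occurs. Consequently
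$$ \PP[\A,\ \text{no common cut},\ j\text{ good in both}]\le c^{-2}\,\PP[\A,\ j\text{ is the only common cut}]\,. $$
The events on the right are disjoint. Summing over $j$ gives
$$ \PP[\text{no common cut}\mid\A]\le2Cq(\theta)+\frac{2}{c(\theta)^2m}\,. $$
Let $\zeta\to0$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bdry}]
Let $\e\le d\le\ka r$, and let $b$ be the set of tiles meeting a square of side $10d$ centred on $\del Q_u$. Call $b$ pivotal if the crossing of $Q_u$ can be changed by recolouring $b$. We claim that for a large constant $k$,
\begin{equation} \label{eq:box}
 P_\e[b\text{ is pivotal}]\le2\big(P_\e[\hc{Q_{u-kd}}]-P_\e[\hc{Q_{u+kd}}]\big)\,.
\end{equation}
Suppose that the centre lies on the left side. Reveal the blue cluster of the right side in $Q_u\setminus b$. If $b$ is pivotal, then this cluster reaches $b$ but not the left side. In that case $Q_{u-kd}$ is crossed. Moreover, a blue crossing of $Q_{u+kd}$ has to meet $b$, and its part from the left end up to $b$ avoids the revealed cluster. This part is a fresh path of diameter at least $kd/2$ that reaches $b$. By (K1) it has conditional probability at most $1/2$ if $k$ is large. This proves \eqref{eq:box}. The right side is symmetric, and for the top and bottom we exchange the colours.

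The integral of the right side of \eqref{eq:box} over $u\in[0,r/2]$ is at most $4kd$. Now consider the tiles at distance between $d$ and $2d$ from $\del Q_u$, or at distance at most $2d$ if $d=\e$. There are $O(rd/\e^2)$ of them. If such a tile is pivotal, then it has four arms to distance $d$, and a set $b$ containing these arms is pivotal. These two events are independent. Hence these tiles contribute at most
$$ Crd^2\al(\e,d)\le C(d/r)^\beta r^3\al(\e,r) $$
to the integral, by (K2). It remains to sum over $d=2^j\e\le\ka r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By (K1), both limits are admissible. Let $\xi_n$ be the signed measure with mass $\e_n^2(\la_n(t)-\mu_n(t))$ at each $z_t$.

\smallskip
\emph{Suppose that \eqref{eq:weak} holds.}
Let $E=\bigcap_i\hc{Q_i}$ for finitely many rectilinear quads in $D$. It suffices to show that $P^{\la_n}_{\e_n}[E]-P^{\mu_n}_{\e_n}[E]\to0$. Let $\ep>0$. Translate the quads by a small diagonal vector $v$, and let $E^v$ be the corresponding event. By Lemma~\ref{lem:stab} and (K1), we can choose $v$ such that $E$ and $E^v$ differ with probability at most $\ep$ under all laws in $\Pi_{\e_n}$, for large $n$. With $Y=\bigcup_i\del Q_i$, the set $Y\cap(Y+v)$ is finite.

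Choose non-negative $\chi_0,\chi_1,\chi_2\in C_c(D)$ whose sum is at most one everywhere, and equal to one near the quads and their translates. We require that $\chi_0$ is supported in small discs around $Y\cap(Y+v)$, that $\chi_1$ vanishes near $Y$, and that $\chi_2$ vanishes near $Y+v$. Starting from $\mu_n$, we add $\chi_j(\la_n-\mu_n)$ to the parameter for $j=0,1,2$ in turn.

The first change matters only if a crossing meets one of the discs. By (K1), it alters the probability of $E$ by at most $\ep$ if the discs are small enough. By Russo's formula, the second change alters it by
$$ \int_0^1\!\!\int\chi_1\,\pi_{n,s}\,d\xi_n\,ds\,, $$
where $\pi_{n,s}$ is the function of Lemma~\ref{lem:piv} for the linearly interpolated parameter. By that lemma, the functions $\chi_1\pi_{n,s}$ are bounded and asymptotically equicontinuous, uniformly in $s$. The measures $\xi_n$ have locally bounded total variation, so \eqref{eq:weak} implies that the integral tends to zero. In the same way, the third change alters the probability of $E^v$ by $o(1)$, and hence that of $E$ by at most $2\ep+o(1)$. Since $\ep$ was arbitrary, $P^\la=P^\mu$ on $\B_D$.

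\smallskip
\emph{Suppose that \eqref{eq:weak} fails.}
Along a subsequence, $\xi_n$ converges vaguely on $\C$ to a measure with a bounded density $g$ which is not almost everywhere zero on $D$. Exchanging $\la$ and $\mu$ if necessary, we find a Lebesgue point $z\in D$ of $g$ with $g(z)>0$. Let $V_t$ be the Voronoi cells of the points $z_t$, and put $g_n(t):=\e_n^{-2}\int_{V_t}g$. By the first part, applied with a larger $N_0$, the parameters $\mu_n+g_n$ and $\la_n$ give the same limiting crossing probabilities.

Take the rectangles $Q_u\subset D$ of Lemma~\ref{lem:bdry} around $z$, and write $\e=\e_n$. Russo's formula gives
\begin{multline} \label{eq:russo}
 \int_0^{r/2}\big(P_\e^{\mu_n+g_n}[\hc{Q_u}]-P_\e^{\mu_n}[\hc{Q_u}]\big)\,du\\
 =\frac1{\al_\e}\int_0^1\!\!\int_0^{r/2}\sum_tP_\e^{\mu_n+sg_n}[t\text{ is pivotal for }\hc{Q_u}]\Big(\int_{V_t}g\Big)\,du\,ds\,.
\end{multline}
Put $a_n:=r^3\al(\e,r)/\al_\e\ge r^3$. If $g$ is replaced by the constant $g(z)$, then the right side is at least $c\,g(z)\,a_n$ by (K3). We estimate the error of this replacement by Lemma~\ref{lem:bdry} for tiles within $\ka r$ of $\del Q_u$, and by (K2) for the others. It is at most
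$$ \Big(C\ka^\beta+\frac{C(\ka)}{r^2}\int_{B(z,3r)}|g-g(z)|\Big)\,a_n\,, $$
with constants independent of $r$ and $n$. Choose $\ka$ and then $r$ so small that the bracket is less than $c\,g(z)/2$. Then \eqref{eq:russo} is at least $c\,g(z)\,r^3/2$ for all large $n$. By dominated convergence, $P^\la[\hc{Q_u}]\ne P^\mu[\hc{Q_u}]$ for some $u$. So the two laws differ on $\B_D$, and by Theorem~\ref{thm:dich} they are singular there.
\end{proof}

\end{document}
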